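\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{On steady Bingham flows in unbounded channels:\\ Leray's problem and the sharp decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady Bingham fluids in plane domains with straight outlets to infinity. Solutions exist for arbitrary fluxes. They converge to the Poiseuille plug flows when a Reynolds number based on the sheared layers is at most one. This solves Leray's problem for small fluxes at any yield stress, and for arbitrary fluxes at large yield stress. The Dirichlet integral of the disturbance beyond distance $t$ is $O(t^{-5})$, and this rate is optimal: it is attained by entrance flows with a small asymmetric inlet profile, and in these flows the rigid plug never forms.
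\end{abstract}

\section{Introduction}

Consider a viscous incompressible fluid in a simply connected Lipschitz domain
\[
\Omega=\Omega_0\cup\Omega_1\cup\dots\cup\Omega_n\subset\R^2 . \tag{1.1}
\]
The union is disjoint, $\Omega_0$ is bounded, and each outlet is a semi-infinite strip $\Omega_i=\{x>0,\ |y|<h_i\}$ in its own Cartesian coordinates. The fluid adheres to the walls of $\Omega_i$, so the flux $\Phi_i$ through a cross section does not depend on $x$. Leray's problem asks for a steady flow with prescribed fluxes which tends to a Poiseuille flow in each outlet. In the closely related entrance problem, $\Omega$ is a single strip and the velocity is prescribed on its end. One then asks how fast the influence of the inlet dies out.

For Newtonian fluids, Amick \cite{A1,A2} solved Leray's problem for small fluxes and proved exponential convergence. Horgan and Wheeler \cite{HW} obtained exponential decay in the entrance problem. Ladyzhenskaya and Solonnikov \cite{LS} constructed, for arbitrary fluxes, solutions whose Dirichlet integral grows linearly along the outlets. Whether these converge when the flux is large is not known in the plane; see \cite{G} and the recent local uniqueness theorem of \cite{GGKRS}. For viscosities $\mu_0+\mu_1|D(u)|^{r-2}$, where $D(u)$ is the symmetric gradient, the case $\mu_0=0$, $r>2$ was treated by Maru\v si\'c-Paloka \cite{MP} and by Dias and Santos \cite{DS}. The Ladyzhenskaya--Solonnikov problem with $\mu_0>0$, $r>1$ was treated by Yang and Yin \cite{YY}.

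The endpoint $r=1$ is the Bingham fluid, the standard model of a material with a yield stress (see \cite{DL}). With viscosity $\mu>0$, yield stress $g>0$ and density $\varrho\ge0$, the steady equations are
\[
\begin{cases}
-\operatorname{div}\mathbb S+\varrho\,u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0,\\
\mathbb S=2\mu D(u)+\sqrt2\,g\,D(u)/|D(u)|&\text{where }D(u)\neq0,\\
|\mathbb S|\le\sqrt2\,g&\text{where }D(u)=0,
\end{cases}\tag{1.2}
\]
where $\mathbb S$ is symmetric and traceless. The Poiseuille flow now consists of a rigid plug between two sheared layers. In the plug the stress is not determined by the velocity, so (1.2) cannot be linearized there.

The development of this flow has been computed many times with regularized constitutive laws; see \cite{PKG,PG} and their references. Wilson and Taylor \cite{WT} and Al Khatib and Wilson \cite{AW} used a biviscosity law. Their results suggest that the approach to parallel flow becomes very slow in the Bingham limit. For (1.2) itself, we know of no theorem on whether the flow converges, how fast, or whether the plug forms at a finite distance. We obtain the following answers.
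\begin{enumerate}
\item[(i)] Solutions with linearly growing Dirichlet integral exist for all fluxes (Theorem 4.1).
\item[(ii)] Suppose that $\varrho|\Phi_i|\le\mu$ or that $g\ge\varrho^2|\Phi_i|^3/(\mu h_i^2)$. Then each such solution converges in $\Omega_i$ to the Poiseuille flow, and the Dirichlet integral of the difference over $x>t$ is $O(t^{-5})$ (Theorem 6.1).
\item[(iii)] There are smooth inlet profiles, arbitrarily close to the Poiseuille profile, for which this integral is also bounded below by $ct^{-5}$. In these flows the plug is deformed arbitrarily far downstream (Theorem 7.1).
\end{enumerate}
Thus the exponential Saint-Venant principle fails for Bingham fluids, even without inertia.

We now describe the proofs. Statement (i) follows the method of \cite{LS}. As in \cite{YY}, a flux carrier of Hopf type allows the Newtonian part of the stress to absorb the convective term.

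The main work lies in (ii) and (iii). A direct Saint-Venant estimate gives only the rate $t^{-1}$, because cutting off the disturbance deforms the plug, at a cost which is linear in the amplitude. To do better we treat the plug as a plastic beam with axial force $N$ and bending moment $M$. If $q$ is the flux transferred from one sheared layer to the other, then the curvature of the beam changes at the rate $q'''$, and long waves are governed by
\[
\int\big(q^2+|q'''|\big)\,dx .\tag{1.3}
\]
The two terms balance on a length $L$ when $q\sim L^{-3}$, and the energy is then $L^{-5}$.

We show that $N$ has a limit at infinity. If the limit is below the yield value, a bending correction of the cut-off leads to the rate $t^{-5}$. If it equals the yield value, the plug has no strength left. The limiting stress is then Prandtl's field for a plastic slab \cite{H}, known in viscoplastic lubrication theory as the pseudo-plug \cite{BC,FR}. In this case we correct the cut-off by solving the hyperbolic velocity equation of slip-line theory \cite{H}. For (iii), we prove that a nonzero minimizer of (1.3) has infinitely many hinges, and transfer this property to (1.2) by compactness.

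The problems are formulated in \S2, and \S3 contains four auxiliary lemmas. Existence is proved in \S4. In \S5 we derive energy and equilibrium identities in an outlet. They are used in \S6 for the upper bound and in \S7 for the lower bound.

\section{Descriptions of the flux problems for Bingham fluids}

Write $u=\nabla^\perp\Psi=(\Psi_y,-\Psi_x)$ and
\[
e(\Psi)=(2\Psi_{xy},\ \Psi_{yy}-\Psi_{xx}),\qquad B(u)=\big(\tfrac12(u_1^2-u_2^2),\ u_1u_2\big).
\]
These are the first rows of $2D(u)$ and of the traceless part of $u\otimes u$. A \emph{weak solution} of (1.2) is a pair $\Psi\in H^2_{loc}(\overline\Omega)$, $\la\in L^\infty(\Omega;\R^2)$ such that
\[
|\la|\le1,\qquad \la\cdot e(\Psi)=|e(\Psi)|\quad\text{a.e.},\tag{2.1}
\]
\[
\int_\Omega\big(\mu e(\Psi)+g\la-\varrho B(u)\big)\cdot e(\phi)=0\quad\text{for all }\phi\in H_0^2(\Omega)\text{ with bounded support}.\tag{2.2}
\]

The Poiseuille flow with flux $\Phi\neq0$ in the strip $|y|<h$ is $(U(y),0)$, where
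\[
U=\frac{g\operatorname{sgn}\Phi}{2\mu ah}\Big((1-a)^2h^2-(|y|-ah)_+^2\Big),\qquad
|\Phi|=\frac{gh^2(2+a)(1-a)^2}{3\mu a}.\tag{2.3}
\]
The second relation determines $a\in(0,1)$, and the plug is $|y|<ah$. We assume $\Phi_i\ne0$ and denote by $U_i$, $a_i$ the corresponding quantities in $\Omega_i$.

The boundary data are given by a function $\Psi_0\in H^2_{loc}(\overline\Omega)$ which is a stream function of $(U_i,0)$ in each $\Omega_i$. This covers the no-slip condition on all of $\p\Omega$, with $\sum\Phi_i=0$, as well as the entrance problem. Put $\Omega(t)=\Omega_0\cup\bigcup_i(\Omega_i\cap\{x<t\})$.

\head{Problem I (Ladyzhenskaya--Solonnikov).} {\it Find a weak solution such that $\Psi=\Psi_0$ and $\nabla\Psi=\nabla\Psi_0$ on $\p\Omega$, and $\sup_{t\ge1}t^{-1}\int_{\Omega(t)}|\nabla u|^2<\infty$.}

\head{Problem II (Leray).} {\it Find a solution of Problem I such that $u-(U_i,0)\in H^1(\Omega_i)$ for all $i$.}

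\medskip
Convergence in $\Omega_i$ will be proved under the condition
\[
\varrho\,|\Phi_i|\,(1-a_i)\le\mu .\tag{2.4}
\]
By (2.3), $(1-a)^2\le\mu|\Phi|/(gh^2)$. Hence (2.4) holds under either of the assumptions in (ii) of \S1.

Below, $I$ is an interval of the $x$-axis, $I^r$ is its $r$-neighbourhood, and $\tilde I=I^2$. We also write
\[
P=(-a,a),\qquad Y=\{a<|y|<1\},\qquad d=\big||y|-a\big|,\qquad
\|H\|_*=\operatorname*{ess\,sup}_y\|H(\cdot,y)\|_{L^2(\R)} .
\]

\section{Preliminary results}

The first lemma is the classical flux carrier; see \cite{LS} and \cite[Chapter III]{G}.

\head{Lemma 3.1.} {\it For each $\ve>0$ there is $\Psi_*\in H^2_{loc}(\overline\Omega)$ with $\Psi_*=\Psi_0$ and $\nabla\Psi_*=\nabla\Psi_0$ on $\p\Omega$, depending only on $y$ for $x>1$ in each outlet, such that $A=\nabla^\perp\Psi_*$ satisfies
\[
\int_{\Omega(t)}|A|^2|v|^2\le\ve\int_{\Omega(t)}|\nabla v|^2
\]
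for all $t\ge2$ and all $v\in H^1_{loc}(\overline\Omega)$ vanishing on $\p\Omega$.}

\medskip
Indeed, take $\Psi_*=\zeta\Psi_0$, where $\zeta$ is Hopf's cut-off. It equals $1$ near $\p\Omega$, vanishes at distance greater than $\delta$ from $\p\Omega$, satisfies $|\nabla\zeta|\le\delta/\operatorname{dist}(\cdot,\p\Omega)$, and depends only on $y$ for $x>1$. For small $\delta$ the estimate follows from the Hardy and Sobolev inequalities.

Next fix $\omega\in C_0^\infty((-1,1)\times(-\frac a2,\frac a2))$, even in each variable, with $\int\omega=1$. For a function $\psi$ on the strip $|y|<1$ put
\[
q(x)=\int\psi(x+\xi,\eta)\,\omega(\xi,\eta)\,d\xi d\eta,\qquad V(x)=\int\psi_y(x+\xi,\eta)\,\omega(\xi,\eta)\,d\xi d\eta,\tag{3.1}
\]
and let $\cP_I=\int_{\tilde I\times P}d\,|e(\psi)|$.

\head{Lemma 3.2.} {\it If $|I|\ge1$ and $\psi\in H^2(\tilde I\times P)$, then
\begin{gather*}
\int_I\big(|V'|+|q'''|\big)+\int_{I\times P}\big(|\psi_y-V-yq''|+|\psi_x-q'|\big)\le C\cP_I,\\
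\int_{I\times P}|\psi-q|\le C\cP_I+C\int_I\big(|V|+|q''|\big).
\end{gather*}}

\noindent{\bf Proof.} It suffices to treat $|I|=1$. Let $\omega_2=\frac12\int(\xi^2+\eta^2)\omega$. The five expressions
\[
V',\qquad q''',\qquad \psi_y-V-yq'',\qquad \psi_x-q',\qquad \psi-q-yV-(\tfrac12y^2-\omega_2)q''
\]
vanish when $\psi$ is a combination of $1,x,y,x^2+y^2$, that is, when $w=\nabla^\perp\psi$ is a rigid motion. Their $L^1$ norms over $I\times P$ are at most $C\|w\|_{L^1(I^1\times P)}$; for the last one we use Poincar\'e's inequality.

We use the Korn--Poincar\'e inequality in $L^1$ \cite[Chapter II]{T}: on a rectangle, $\inf_r\|w-r\|_{L^1}\le C\|D(w)\|_{L^1}$, where $r$ runs over rigid motions. After subtracting a rigid motion we may therefore assume $\|w\|_{L^1(\tilde I\times(-a/2,a/2))}\le C\cP_I$. Now
\[
(\p_x\pm\p_y)(w_1\pm w_2)=\pm e_2(\psi).
\]
Along each diagonal apply $\int_0^a|F|\le C\int_0^{a/2}|F|+C\int_0^a(a-y)|F'|$, and its analogue on $(-a,0)$. This gives $\|w\|_{L^1(I^1\times P)}\le C\cP_I$. \hfill$\square$

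\head{Lemma 3.3.} {\it Let $k\in L^\infty(-1,1)$ and $r_0\ge1+2\|k\|_{L^1}$. Let $\Gamma\in L^2((-1,1);H^1(\R))$ have bounded support. Then
\[
z_{yy}+2k(y)z_{xy}-z_{xx}=\Gamma,\qquad z=z_y=0\ \text{ on }y=0,\tag{3.2}
\]
has a unique solution $z\in H^2(\R\times(-1,1))$. For every interval $I$ and every $i\ge0$,
\[
\sup_y\|\p_x^i\nabla z(\cdot,y)\|_{L^2(I)}\le\int_{-1}^1\|\p_x^i\Gamma(\cdot,y)\|_{L^2(I^{r_0})}\,dy .
\]}

\noindent{\bf Proof.} We have $\p_y|\nabla z|^2+\p_x(2kz_y^2-2z_xz_y)=2\Gamma z_y$ and $|2kz_y^2-2z_xz_y|\le(1+2|k|)|\nabla z|^2$. Integrate over intervals whose ends move inward with speed $1+2|k(y)|$. This gives the estimate for $i=0$, and $\p_x$ commutes with (3.2). Existence follows from the Fourier transform in $x$ and this estimate. \hfill$\square$

\medskip
The last lemma concerns the optimality system of (1.3).

\head{Lemma 3.4.} {\it Let $x_0,k_0,M_*>0$. Let $0\not\equiv q\in L^2(x_0,\infty)$, with $q'''$ a Radon measure, and suppose that
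\[
M'''=k_0q,\qquad |M|\le M_*,\qquad q'''\ge0\ \text{on }\{M>-M_*\},\qquad q'''\le0\ \text{on }\{M<M_*\}.\tag{3.3}
\]
Then there are arbitrarily large $\xi$ with $\xi^5\int_\xi^{2\xi}q^2\ge c_*M_*^2$, where $c_*>0$ depends only on $k_0$.}

\medskip
\noindent{\bf Proof.} We first claim that if $M>-M_*$ on $(X,\infty)$, then $q=0$ there. On this half-line $q'''\ge0$ and $q\in L^2$, so $q''\le0$, $q'\ge0$ and $q\le0$. Hence $M'''\le0$, and since $M$ is bounded, $M''\ge0$ and $M'\le0$. If $q\not\equiv0$ on $(X,\infty)$, then $q<0$, and so $M'<0$, just to the right of $X$. Thus $|M|<M_*$ on $(X,\infty)$. Then $q$ is a polynomial in $L^2(X,\infty)$, so it vanishes. This contradiction proves the claim.

Suppose that such an $X$ exists, and let $X_1$ be the least number with $q=0$ on $(X_1,\infty)$. Then $X_1>x_0$, and $M$ is a constant larger than $-M_*$ on $[X_1,\infty)$. By continuity the claim applies on a larger half-line, which contradicts the choice of $X_1$. So $M$ takes the value $-M_*$ on every half-line. By symmetry the same is true of $M_*$.

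Consequently there are arbitrarily distant intervals $(\xi_1,\xi_2)$ on which $|M|<M_*$, with $M(\xi_2)=-M(\xi_1)=\pm M_*$. On such an interval $M$ is a polynomial of degree at most five, and $M'(\xi_1)=M'(\xi_2)=0$. Let $\xi$ be the midpoint. On polynomials with these two properties, taken modulo constants, $\|M'''\|_{L^2(\xi,\xi_2)}$ is a norm. By scaling, $\int_\xi^{\xi_2}q^2\ge cM_*^2(\xi_2-\xi_1)^{-5}$. Finally, $\xi_2\le2\xi$. \hfill$\square$

\section{Existence of solutions to Problem I}

\head{Theorem 4.1.} {\it Problem I has a solution for all $\mu,g>0$, $\varrho\ge0$ and all data $\Psi_0$.}

\medskip
\noindent{\bf Proof.} Take $\Psi_*$ from Lemma 3.1 with $\varrho\sqrt\ve\le\mu/4$. For an integer $T\ge3$ put $\beta_T(e)=e/(T^{-2}+|e|^2)^{1/2}$. We look for $\phi\in H_0^2(\Omega(T))$ such that $\Psi^T=\Psi_*+\phi$ and $\la^T=\beta_T(e(\Psi^T))$ satisfy (2.2) in $\Omega(T)$. With $v=\nabla^\perp\phi$,
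\[
\int|e(\phi)|^2=\int|\nabla v|^2,\qquad \int B(A+v)\cdot e(\phi)=\int\big((A+v)\cdot\nabla v\big)\cdot A .
\]
So the operator defined by (2.2) is coercive. It is the sum of a bounded continuous monotone operator and a strongly continuous one. A bounded coercive pseudomonotone operator is surjective \cite[Chapter 2]{L}, so $\phi$ exists. Extend it by zero.

For an integer $t\in[2,T]$ put $\mathcal E(t)=\int_{\Omega(t)}|\nabla v|^2$ and $\Delta=\mathcal E(t+1)-\mathcal E(t)$. Test with $\chi\phi$, where $\chi=1$ in $\Omega(t)$ and $\chi$ decreases to $0$ in each outlet, as a function of $x\in(t,t+1)$. After the same integrations by parts we have three kinds of terms.
\begin{itemize}
\item Those containing a derivative of $\chi$ are at most $C(\Delta^{1/2}+\Delta^{3/2})$, by the Poincar\'e and Sobolev inequalities.
\item Those containing $\la^T$, $e(\Psi_*)$ or $A\otimes A$ are at most $C(t\,\mathcal E(t+1))^{1/2}$.
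\item The remaining convective term is at most $\frac\mu4\mathcal E(t+1)$, by Lemma 3.1.
\end{itemize}
Hence $\mathcal E(t)\le C_1t+C_1\Delta^{3/2}$, with $C_1$ independent of $T$. It follows that
\[
\mathcal E(t)\le C_1t+C_1^{5/2}.\tag{4.1}
\]
Indeed, $\Delta=0$ for $t=T$. If (4.1) held at $t+1$ and failed at $t$, then $\Delta<C_1$, and the preceding inequality would give (4.1) at $t$.

Along a subsequence, $\Psi^T\rightharpoonup\Psi$ in $H^2_{loc}(\overline\Omega)$, the velocities converge strongly in $L^4_{loc}(\overline\Omega)$, and $\la^T\rightharpoonup\la$ weakly-$*$. The limit satisfies (2.2), the boundary conditions and the growth condition. Testing the equation for $\Psi^T$ with $\chi(\Psi^T-\Psi)$ and using the monotonicity of $\beta_T$, we get
\[
\mu\int\chi|e(\Psi^T-\Psi)|^2\le o(1)-\int\chi\big(\mu e(\Psi)+g\beta_T(e(\Psi))\big)\cdot e(\Psi^T-\Psi)\to0 .
\]
Since $\la^T\cdot e(\Psi^T)\ge|e(\Psi^T)|-1/T$, (2.1) follows. \hfill$\square$

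\section{Energy and equilibrium identities in an outlet}

Fix a solution of Problem I and an outlet in which (2.4) holds. By scaling, and by changing the signs of $u$, $\la$ and $\varrho$ if necessary, we may assume
\[
h=\mu=g=1,\qquad \Phi>0,\qquad |\varrho|\,U(0)(1-a)\le1 .
\]
Here we used $U(0)\le\Phi$. Integrals without a specified domain are taken over $\Sigma=(0,\infty)\times(-1,1)$. Let $w=u-(U,0)=\nabla^\perp\psi$, where $\psi$ and $\nabla\psi$ vanish on $y=\pm1$. Put
\[
\tau=\begin{cases}-y/a&\text{in }P,\\-\operatorname{sgn}y&\text{in }Y,\end{cases}\qquad m=\sqrt{1-\tau^2},\qquad N_*=\int_Pm\,dy .
\]
Call a measurable function $s(y)$ \emph{admissible} if $|s|\le m$, and set $\La_s=(s,\tau)$. Since $U'+\tau=-y/a$, each $\La_s$ is a possible value of $\la$ for the Poiseuille flow. Subtracting the two equations gives
\[
\int(\la-\La_s+f)\cdot e(\phi)=0,\qquad f=e(\psi)-\varrho\big(Uw+B(w)\big),\tag{5.1}
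\]
for all $\phi\in H_0^2(\Sigma)$ with bounded support.

The relative plastic dissipation is
\[
G_s=(\la-\La_s)\cdot e(\psi)=\big(|e(\Psi)|-\La_s\cdot e(\Psi)\big)+\big(|U'|-\la_2U'\big)\ge0 .
\]
It is affine in $s$. Also $U'=0$ in $P$ and $|U'|=d/a$ in $Y$. Therefore
\begin{gather*}
(1-|\theta|)G_0\le G_{\theta m}\le2G_0\qquad\text{for }|\theta|\le1,\tag{5.2}\\
G_0\ge d\,|e(\psi)|,\qquad G_{\pm m}\ge m\,\big(\mp e_1(\psi)\big)_+\qquad\text{in }P,\tag{5.3}\\
G_s=G_0\ge d\,|\la_2-\tau|\ge\tfrac12d\,|\la-\La_0|^2\qquad\text{in }Y.\tag{5.4}
\end{gather*}
Define
\[
J_s(t)=\int_{x>t}\big(|\nabla w|^2+G_s\big),\qquad E(t)=\int_{x>t}\big(|\nabla w|^2+1_YG_0\big)\le J_s(t).
\]
Let $E_I$ be the last integral taken over $x\in I$. For an interval $I$ of length $\ell\ge1$ put $\ve_I=(E_{\tilde I}/\ell)^{1/2}$.

Let $W_s=|\nabla w|^2+\varrho U'w_1w_2+G_s$. We have $|U'|\le2U(0)/(1-a)$, and $\int_Y|w|^2dy\le4\pi^{-2}(1-a)^2\int_Y|\p_yw|^2dy$. Hence
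\[
|\varrho|\int_{-1}^1|U'w_1w_2|\,dy\le\frac12\int_{-1}^1|\p_yw|^2dy .\tag{5.5}
\]
For $\chi=\chi(x)$ put
\[
K_\chi\psi=e(\chi\psi)-\chi e(\psi)=(2\chi'\psi_y,\ -2\chi'\psi_x-\chi''\psi).
\]
Let $\chi$ have compact support in $(0,\infty)$, and let $z\in H_0^2(\Sigma)$ have bounded support. Take $\phi=\chi\psi+z$ in (5.1) and integrate by parts in $\int\chi f\cdot e(\psi)$. This gives
\[
\int\chi W_s=-\int(\la-\La_s+f)\cdot\big(K_\chi\psi+e(z)\big)+O\Big(\int|\chi'|\big(|\nabla w|^2+|w|^3\big)\Big).\tag{5.6}
\]

\head{Lemma 5.1.} {\it We have $J_0(1)<\infty$, and for $t\ge2$,
\[
J_0(2t)\le C\big(E(t)/t\big)^{1/2},\qquad J_0(t)\le C/t .\tag{5.7}
\]}

\noindent{\bf Proof.} Let $b_t$ be the $L^2$ norm of $\nabla w$ over $t<x<t+1$. In (5.6) take $z=0$ and $\chi=1$ on $[t+1,T]$, with transitions of unit length. By (5.5),
\[
\int_{t+1<x<T}\big(|\nabla w|^2+G_0\big)\le C(b_t+b_t^3+b_T+b_T^3).
\]
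The growth condition gives $\liminf b_T<\infty$. So $J_0(1)<\infty$ and $b_T\to0$. It follows that $J_0(t+1)\le Cb_t$ for $t\ge1$. Choosing the best unit interval in $(t,2t)$ proves the first inequality. Then $r(t)=tJ_0(t)$ satisfies $r(2t)\le Cr(t)^{1/2}$, so it is bounded. \hfill$\square$

\medskip
From now on, constants depend only on $a$, $\varrho$ and an upper bound for $J_0(1)$, unless stated otherwise. Since $b_T\to0$, (5.6) also holds when $\chi$ is constant for large $x$. By Sobolev's inequality, $\int_{x\in I}(|f|^2+|w|^3)\le CE_I$ for $I\subset(1,\infty)$ with $|I|\ge1$. All intervals below lie in $(4,\infty)$, and $t$ is large.

Put $P_t=\{|y|<a-t^{-20}\}$. If $H$ vanishes for $x\notin I$ and $|I|=\ell$, then
\[
\int_{y\notin P_t}|\la-\La_s|\,|H|\le C\big(t^{-20}\ell^{1/2}+E_I^{1/2}\log t\big)\|H\|_* .\tag{5.8}
\]
To see this, use $|\la-\La_s|\le2$ where $d\le t^{-20}$. In the rest of $Y$ use (5.4) and the Cauchy--Schwarz inequality.

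The axial force and the bending moment of the plug, and their values for $\La_s$, are
\[
N(x)=\int_P\la_1\,dy,\qquad M(x)=\int_Py\la_1\,dy,\qquad N_s=\int_Ps\,dy,\qquad M_s=\int_Pys\,dy .
\]
Let $q,V$ be given by (3.1). They tend to zero at infinity together with their derivatives. So Lemma 3.2 and (5.3) give
\[
|V(x)|+|q''(x)|\le CJ_0(x-2).\tag{5.9}
\]
The mean of $q^2+V^2$ over $I$ is at most $C\ve_I^2$. By Lemma 3.2 and Taylor's formula, on $I$ we have
\[
|V|\le C(\ve_I+\cP_I),\qquad |q^{(i)}|\le C\big(\ell^{-i}\ve_I+\ell^{2-i}\cP_I\big)\quad(i=0,1,2).\tag{5.10}
\]
Fix $Z_2\in C_0^\infty(-1,1)$ with $Z_2=y^2/2$ for $|y|\le(1+a)/2$.

\head{Lemma 5.2.} {\it Let $|I|=\ell\ge1$. Let $\chi$ vanish to the left of $I$, be constant to its right, and satisfy $|\chi^{(i)}|\le C\ell^{-i}$ for $i\le4$. Put $q_\chi=(\chi q)'''-\chi q'''$. Then
\[
\int\chi W_s=-2\int_I\chi'V\,(N-N_s)\,dx-2\int_I(M-M_s)\,q_\chi\,dx+\mathcal R,\tag{5.11}
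\]
where $\int_I|q_\chi|\le C(\cP_I+\ell^{-2}\ve_I)$ and
\[
|\mathcal R|\le C\ell^{-1}\Big(\cP_I+\sup_I|V|+\ell^{-2}\ve_I+E_{\tilde I}\log t\Big)+Ct^{-20}.
\]}

\noindent{\bf Proof.} In (5.6) take $z=\zeta(x)Z_2(y)$ with $\zeta=2\chi'q'+\chi''q$, and put $H=K_\chi\psi+e(z)$. By Poincar\'e's inequality in $y$, $\|H\|_*\le C\ell^{-1}E_{\tilde I}^{1/2}$. So, by (5.8), the contributions of $f$ and of $Y$, and the last term of (5.6), satisfy the bound stated for $\mathcal R$.

Since $q_\chi=\chi'q''+\zeta'$, in $P$ we have
\begin{align*}
H_1&=2\chi'V+2y\,q_\chi+2\chi'(\psi_y-V-yq''),\\
H_2&=-2\chi'(\psi_x-q')-\chi''(\psi-q)-\tfrac12y^2\zeta'' .
\end{align*}
The first two terms of $H_1$ give the two integrals in (5.11). The other terms are estimated in $L^1$ by Lemma 3.2 and (5.10), using $\zeta''=2\chi'q'''+5\chi''q''+4\chi'''q'+\chi''''q$. The bound for $q_\chi=3\chi'q''+3\chi''q'+\chi'''q$ follows from (5.10). \hfill$\square$

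\medskip
Let $\vartheta$ increase from $0$ to $1$, with $\vartheta'(\xi)=c_0(\xi(1-\xi))_+^{20}$. For $I=(x_1,x_1+\ell)$ put $\chi_I(x)=\vartheta((x-x_1)/\ell)$ and
\[
\bar N_I=\int_I\chi_I'N\,dx,\qquad \cN_I=\bar N_I-\frac12\int_{I\times P}\chi_I''\,y\la_2=\bar N_I+O(\ell^{-1}).
\]
The oscillation of $V$ on $I$ is at most $C\cP_I$. Hence (5.11) with $\chi=\chi_I$ and (5.5) give, for $|\theta|\le1$,
\[
J_{\theta m}(x_1+\ell)\le C\Big(\cP_I+\ell^{-2}\ve_I+\big(|\bar N_I-\theta N_*|+\ell^{-1}\big)\sup_I|V|+\ell^{-1}E_{\tilde I}\log t+t^{-20}\Big).\tag{5.12}
\]

\head{Lemma 5.3.} {\it {\rm(i)} The average $\bar\la(y)=\int_I\chi_I'\la\,dx$ satisfies $\|\bar\la_2-\tau\|_{L^2(-1,1)}\le C(\ve_I+\ell^{-1})$. Moreover,
\[
|\bar N_I|\le N_*+C(\ve_I+\ell^{-1})^{1/2}.\tag{5.13}
\]
{\rm(ii)} Let $Z\in H_0^2(-1,1)$ with $Z=y$ on $P$, and let $I,I'$ be two intervals. With constants depending also on $\|Z\|_{C^1}$,
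\begin{gather*}
\int(\la-\La_s+f)\cdot K_{\chi_I}Z=2(\cN_I-N_s)+O(\ve_I\log t+t^{-20}),\tag{5.14}\\
2(\cN_{I'}-\cN_I)=\int(\chi_I-\chi_{I'})(\la_2-\tau+f_2)Z''+O\big((\ve_I+\ve_{I'})\log t+t^{-20}\big).\tag{5.15}
\end{gather*}}

\noindent{\bf Proof.} (i) Test (5.1) with $\chi_I'Z$, for an arbitrary $Z\in H_0^2(-1,1)$. We get
\[
\Big|\int_{-1}^1(\bar\la_2-\tau)Z''dy\Big|\le C(\ve_I+\ell^{-1})\|Z''\|_{L^2}.
\]
So $\bar\la_2-\tau$ lies within $C(\ve_I+\ell^{-1})$ of an affine function in $L^2$. By (5.4), its $L^2$ norm on $|y|>(1+a)/2$ is at most $C\ve_I$. This proves the first assertion. Since $|\bar\la|\le1$, we have $|\bar\la_1|\le m+(2|\bar\la_2-\tau|)^{1/2}$, and (5.13) follows.

(ii) In $P$ we have $K_{\chi_I}Z=(2\chi_I',-\chi_I''y)$, which gives the main term of (5.14). For the rest use $\|K_{\chi_I}Z\|_*\le C\ell^{-1/2}$ and (5.8). To get (5.15), test (5.1) with $(\chi_I-\chi_{I'})Z$ and apply (5.14). \hfill$\square$

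\section{Solvability of Problem II and the rate of convergence}

\head{Theorem 6.1.} {\it If (2.4) holds in $\Omega_i$, then for every solution of Problem I there is a constant $C$ such that
\[
\int_{\Omega_i\cap\{x>t\}}\big|\nabla\big(u-(U_i,0)\big)\big|^2\le Ct^{-5}\qquad(t\ge1).
\]
If (2.4) holds in all outlets, then Problem II is solvable, and every solution of Problem I solves it.}

\medskip
The second assertion follows from Theorem 4.1 and Lemma 5.1. We prove the first in two parts, in the notation of \S5.

\subsection{Part 1. The axial force has a limit}

Let $\ell=t^{2/3}$. By (5.7) there is an interval $I$ of length $\ell$, with $\tilde I\subset(t,2t)$, such that
\[
\int_{x\in\tilde I}\big(|\nabla w|^2+G_0\big)\le C\ell t^{-2}.
\]
Then $\cP_I\le Ct^{-4/3}$, and $\ve_I+\sup_I|V|\le C/t$ by (5.10). By (5.13) we can choose $\theta\in[-1,1]$ with $|\bar N_I-\theta N_*|\le Ct^{-1/3}$. Now (5.12), followed by (5.7), gives
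\[
E(t)\le Ct^{-4/3},\qquad J_0(t)\le Ct^{-7/6}.\tag{6.1}
\]

Use (5.15) with a fixed $Z$ which equals $y$ near $[-a,a]$. If $I,I'\subset(t,4t)$ have length at least $\eta t$, then (5.4) and (6.1) give
\[
|\cN_I-\cN_{I'}|\le C\big(tE(t)\big)^{1/2}+C_\eta t^{-1}\le C_\eta t^{-1/6}.
\]
Summing over dyadic intervals, we find a number $N_\infty$ such that
\[
|\bar N_I-N_\infty|+|\cN_I-N_\infty|\le C_\eta t^{-1/6}\qquad\text{if }I\subset(t,4t),\ |I|\ge\eta t .\tag{6.2}
\]
By (5.13), $N_\infty=\theta N_*$ with $|\theta|\le1$. In Part 2 we take $s=\theta m$ and write $J=J_s$, $\La=\La_s$.

\subsection{Part 2. The decay rate}

\noindent{\bf Case I. $|\theta|\le1-\nu$ with $\nu>0$.}

\medskip
By (5.2), $\nu G_0\le G_s\le2G_0$. Let $0<\eta<1$, and choose $I$ with $\tilde I=(t,(1+\eta)t)$. Put $\Delta=J(t)-J((1+\eta)t)$. Then
\[
\cP_I\le\Delta/\nu,\qquad \ell^{-2}\ve_I\le\ell^{-5/2}\Delta^{1/2}\le\Delta+\ell^{-5},\qquad \sup_I|V|\le CJ(t)/\nu,
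\]
the last by (5.9). So (5.12) and (6.2) yield
\[
J((1+\eta)t)\le C_\nu\Delta+C_{\nu,\eta}t^{-1/6}J(t)+C_{\nu,\eta}t^{-5},
\]
where $C_\nu$ does not depend on $\eta$. Move the term $C_\nu J((1+\eta)t)$ to the left. For large $t$ we obtain
\[
J((1+\eta)t)\le\gamma J(t)+C_{\nu,\eta}t^{-5},\qquad \gamma=\frac{C_\nu+1/2}{C_\nu+1}<1 .
\]
Fix $\eta$ so that $\gamma(1+\eta)^5<1$, and iterate. There is $t_0$, depending only on $\nu$, $a$, $\varrho$ and the bound for $J_0(1)$, such that
\[
\sup_{t\ge t_1}t^5J_0(t)\le C_\nu\big(1+t_1^5J_0(t_1)\big)\qquad\text{for every }t_1\ge t_0.\tag{6.3}
\]
This proves the theorem in Case I.

\head{Case II. $\theta=\pm1$.}

\medskip
Now $|\La|=1$. Put $\kappa=1-\la\cdot\La\ge\frac12|\la-\La|^2$. We shall show that, for $1<\beta\le5$,
\[
J(t)=O(t^{-\beta})\quad\Longrightarrow\quad J(t)=O\big(t^{-\beta-(\beta-1)/50}\big).\tag{6.4}
\]
By (5.2) and (6.1) we may start from $\beta=7/6$, so finitely many steps give the theorem. Assume the left side of (6.4), allow constants to depend on the solution and on $\beta$, and set
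\[
\epsilon=t^{-(1+\beta)/2},\qquad \sigma=\tfrac58(\beta-1),\qquad I=(t,2t).
\]
Note that $E(t/2)\le Ct\epsilon^2$ and $\epsilon\log t\le Ct^{-\sigma}$.

\medskip
\emph{Step 1. A one-sided bound for the axial force.} We claim that
\[
N_*-\theta\cN_I\le Ct^{-\sigma}.\tag{6.5}
\]
Let $\delta=t^{-(\beta-1)/4}$ and $b=a+\delta$. Let $Z\in H_0^2(-1,1)$ be odd, equal to $y$ on $[0,b]$, and cubic on $[b,1]$. Then $Z''(b+)<0$, and $Z'''$ is a positive constant on $(b,1)$. Both are bounded uniformly in $t$. Since $w_1$ has zero flux, integration by parts gives
\[
\int_{-1}^1\psi_{yy}Z''dy=|Z''(b+)|\big(w_1(x,b)+w_1(x,-b)\big)+Z'''(b+)\int_{-b}^bw_1\,dy .\tag{6.6}
\]
For a.e. $y$ we have $w_1(x,y)=-\frac12\int_x^\infty e_1(\psi)\,dx'$. So (5.3) gives $\int_Pm\,(\theta w_1)_+dy\le J(x)$. Recall that $m\ge d^{1/2}$ in $P$. Comparing $w_1$ with its mean over $a-2\delta<\pm y<a-\delta$, we get
\[
\theta w_1(x,y)\le C\delta^{-3/2}J(x)+C\delta^{1/2}\|\p_yw_1(x,\cdot)\|_{L^2}\qquad\text{for }a-\delta\le|y|\le b .
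\]
Also $\int_{|y|<a-\delta}(\theta w_1)_+dy\le\delta^{-1/2}J(x)$.

Apply (5.15) with $I'=(2t,4t)$, so that $\chi=\chi_I-\chi_{I'}\ge0$. Here
\[
f_2=\psi_{yy}-\psi_{xx}+\varrho U\psi_x-\varrho w_1w_2 .
\]
The terms with $\psi_{xx}$ and $U\psi_x$ contribute $O(\epsilon)$ after an integration by parts in $x$. The term with $w_1w_2$ contributes $O(J(t))$. The term with $\la_2-\tau$ contributes $O(J(t)/\delta)$, by (5.4). Together with (6.6), this gives
\[
\theta(\cN_{I'}-\cN_I)\le Ct\big(\delta^{-3/2}t^{-\beta}+\delta^{1/2}\epsilon\big)+C\epsilon\log t\le Ct^{-\sigma}.
\]
Summing over $t,2t,4t,\dots$ and using (6.2) proves (6.5).

\medskip
\emph{Step 2. Correction along the slip lines.} Put $k=-\tau/(\theta m)$ on $P_t$ and $k=0$ elsewhere. Then
\[
\|k\|_{L^1}\le C,\qquad \|k\|_{L^2}+\|1/m\|_{L^2(P_t)}\le C\log t .
\]
In particular, $r_0$ in Lemma 3.3 can be chosen independently of $t$.

Let $H\in L^2((-1,1);H^1(\R))$ vanish for $x$ outside an interval $I_1\subset(t,2t)$ of length $\ell\ge1$. Let $z$ solve (3.2) with $\Gamma=-H_2-kH_1$, and put
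\[
\mathcal A=\|H\|_*+\int_{-1}^1\|\Gamma(\cdot,y)\|_{H^1(\R)}\,dy .
\]
By Lemma 3.3, $z$ vanishes for $x\notin I_1^{r_0}$, and $\|z\|_*+\|\nabla z\|_*+\|\nabla z_x\|_*\le C\mathcal A$. Equation (3.2) says that
\[
H+e(z)=\frac{H_1+2z_{xy}}{\theta m}\,\La\quad\text{for }y\in P_t,\qquad z_{yy}=z_{xx}-H_2\quad\text{for }y\notin P_t .
\]
Multiply $z$ by a fixed cut-off in $y$ which equals $1$ on $P$, and use the product as a test function in (5.1). Since $(\la-\La)\cdot\La=-\kappa$, we obtain from (5.8) that
\[
\int(\la-\La+f)\cdot H=-\theta\int_{y\in P_t}\frac\kappa m\,(H_1+2z_{xy})+O\Big(\mathcal A\,E_{I_1^{r_0}}^{1/2}\log t+\mathcal A\,\ell^{1/2}t^{-20}\Big).\tag{6.7}
\]

\emph{Step 3. The stress is close to $\La$.} Let $\chi=\chi_I$ and $H=K_\chi Z$, with a fixed smooth $Z$ as in Lemma 5.3(ii). Then $\mathcal A\le Ct^{-1/2}$. By (5.14), (6.7) and (6.5),
\[
\int_{y\in P_t}\frac\kappa m\,(\chi'+z_{xy})=N_*-\theta\cN_I+O(\epsilon\log t)\le Ct^{-\sigma}.
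\]
Put $\xi=(x-t)/t$ and $\rho=(\xi(1-\xi))_+$, so that $\chi'=c_0\rho^{20}/t$. Lemma 3.3 with $i=1,2$, and Sobolev's inequality in $x$, give
\[
|z_{xy}(x,y)|\le C\sup_{|x'-x|\le r_0+1}\big(|\chi''|+|\chi'''|+|\chi''''|\big)(x')\le Ct^{-2}(\rho+t^{-1})^{19}.
\]
The right side is at most $\frac12\chi'$ where $t\rho$ exceeds a large constant, and is $O(t^{-21})$ elsewhere. Since $\kappa\le2$ and $1/m\in L^1(P)$, we conclude that
\[
\int_{I\times P_t}\chi'\,\frac\kappa m\le Ct^{-\sigma}.\tag{6.8}
\]

\emph{Step 4. Conclusion.} On $(\frac54t,\frac74t)$ we have $\chi_I'\ge c/t$. So there is a unit interval $I_0$ whose $(r_0+1)$-neighbourhood $\hat I$ lies in $(\frac54t,\frac74t)$ and satisfies
\[
\int_{\hat I\times P_t}\frac\kappa m\le Ct^{-\sigma},\qquad E_{\hat I}\le C\epsilon^2 .
\]
Let $H=K_{\chi_{I_0}}\psi$. Then $\|H\|_*+\|\p_xH\|_{L^2}\le C\epsilon$. Let $H^\flat$ be the mollification of $H$ in $x$ at the scale $r=t^{-\sigma/3}$.

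We have $\|H-H^\flat\|_{L^2}\le Cr\epsilon$ and $\|\la-\La\|_{L^2(\hat I\times P_t)}\le Ct^{-\sigma/2}$. Using (5.8) outside $P_t$, we get
\[
\Big|\int(\la-\La+f)\cdot(H-H^\flat)\Big|\le Ct^{-\sigma/2}r\epsilon+C\epsilon^2\log t .
\]
Next apply (6.7) to $H^\flat$, for which $\mathcal A\le C\epsilon\log t$. The corresponding $z$ is the mollification of the one for $H$. Hence $|H_1^\flat+2z_{xy}|\le Cr^{-1/2}\epsilon\log t$, and
\[
\Big|\int(\la-\La+f)\cdot H^\flat\Big|\le Ct^{-\sigma}r^{-1/2}\epsilon\log t+C\epsilon^2\log^2t .
\]
Finally use (5.6), with $\chi=\chi_{I_0}$ and no correction term, together with (5.5):
\[
J(2t)\le C\big(\epsilon\,t^{-5\sigma/6}+\epsilon^2\big)\log^2t\le Ct^{-\beta-(\beta-1)/48}\log^2t .
\]
This proves (6.4) and Theorem 6.1. \hfill$\square$

\section{Optimality of the rate in the entrance problem}

We keep the normalization of \S5, including $|\varrho|U(0)(1-a)\le1$, and take $\Omega=\Sigma$. Fix $Z_0\in C_0^\infty(-1,1)$ with $Z_0=1$ near $[-a,a]$, and prescribe
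\[
u=\big(U(y)+\alpha Z_0'(y),\,0\big)\ \text{ on }x=0,\qquad u=0\ \text{ on }y=\pm1 .\tag{7.1}
\]
This profile leaves the plug velocity and the total flux unchanged. It transfers the flux $\alpha$ from one sheared layer to the other. Solutions exist by Theorem 4.1.

\head{Theorem 7.1.} {\it There are $\alpha_0,c,C>0$, depending only on $a$, $\varrho$ and $Z_0$, with the following property. If $0<|\alpha|\le\alpha_0$, then every solution of Problem I with the data (7.1) satisfies
\[
ct^{-5}\le\int_{x>t}\big|\nabla\big(u-(U,0)\big)\big|^2\le Ct^{-5}\qquad\text{for all }t\ge|\alpha|^{-1/3}.
\]
Moreover, there is no $X$ such that $D(u)=0$ a.e. in $(X,\infty)\times(-\frac a2,\frac a2)$.}

\head{Remark 7.1.} The constants do not depend on $\alpha$. Reducing the inlet disturbance postpones the algebraic tail, but does not reduce its size.

\subsection{Part 1. Estimates near the inlet}

Put $L=|\alpha|^{-1/3}$, $q^*(x)=\alpha(1-\vartheta(x/L))$ and $\psi^*=q^*Z_0+(q^*)''Z_2$. Then $\psi-\psi^*\in H_0^2(\Sigma)$, and
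\[
\|e(\psi^*)\|_{L^2}\le CL^{-5/2},\qquad \|e(\psi^*)\|_{L^\infty}\le C|\alpha| .
\]
For $y$ in a fixed neighbourhood of $[-a,a]$ we have $e(\psi^*)=(2y(q^*)''',-\frac12y^2(q^*)'''')$. Its $L^1$ norm over this region is at most $CL^{-5}$. Outside this region, $|\la-\La_0|^2\le CG_0$ by (5.4).

Test (5.1) with $\psi-\psi^*$, cutting off at infinity as in Lemma 5.1. Since $w_2=0$ on $\p\Sigma$, we have $\int|e(\psi)|^2=\int|\nabla w|^2$. The convective terms at $x=0$ are $O(\alpha^2)$. Thus, by (5.5),
\[
J_0(0)\le CL^{-5}+CL^{-5/2}J_0(0)^{1/2}+C|\alpha|J_0(0).
\]
For small $\alpha$ this gives
\[
J_0(0)\le CL^{-5}.\tag{7.2}
\]
In particular, the constants of \S5, of (6.2) and of (6.3) are uniform in $\alpha$.

Extend $\psi$ by $\alpha Z_0(y)$ to $x<0$. Then $q=\alpha$ for $x\le-1$, and $\int_\R|q'''|\le CL^{-5}$ by Lemma 3.2 and (7.2). Hence there is $c_1\in(0,1)$ such that, for small $\alpha$,
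\[
|q|\ge|\alpha|/2\qquad\text{on }[0,c_1L].\tag{7.3}
\]

\subsection{Part 2. The long-wave limit}

\head{Lemma 7.1.} {\it Consider a sequence of solutions in $\Sigma$, indexed by $j$, with the same $a,\varrho$ and with $J_0(1)$ bounded. Let $L_j\to\infty$ and $x_0>0$, and suppose that $J_0(x_0L_j)\le CL_j^{-5}$ for the $j$-th solution. Along a subsequence, the numbers $N_\infty$ converge to some $\hat N$, and $L_j^3q(L_jx)\to\hat q(x)$ locally uniformly in $(x_0,\infty)$. Moreover $\hat q\in L^2(x_0,\infty)$, and there is $\hat M$ such that $(\hat q,\hat M)$ satisfies (3.3) with
\[
k_0=\frac{12}{(1-a)^3},\qquad M_*=\max\{M_s:\ s\text{ admissible},\ N_s=\hat N\}.
\]}

\noindent{\bf Proof.} Write $L=L_j$. By Lemma 3.2 and (5.9), we may assume that, locally in $(x_0,\infty)$,
\[
L^3q(Lx)\to\hat q\ \text{ in }W^{2,1},\qquad L^5V(Lx)\ \text{converges in }L^1,\qquad \la(Lx,y)\overset{*}{\rightharpoonup}\hat\la ,
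\]
and that $L^3\psi(Lx,y)\rightharpoonup\hat\psi$ in $L^2_xH^2_y$. Here $\hat q\in L^2(x_0,\infty)$ and $\hat q'''$ is a measure. By Lemma 3.2 and (5.9) again, $\hat\psi=\hat q$ for $y\in P$.

Lemma 5.3(i) gives $\hat\la_2=\tau$, so $|\hat\la_1|\le m$. By (6.2), $\int_P\hat\la_1dy=\hat N$. The set $\{M_s:\ s\text{ admissible},\ N_s=\hat N\}$ is a compact interval. The reflection $y\to-y$ shows that it is $[-M_*,M_*]$. Hence $\hat M=\int_Py\hat\la_1dy$ satisfies $|\hat M|\le M_*$.

\medskip
\emph{The equation.} Let $\hat\varphi\in C_0^\infty(x_0,\infty)$ and $\varphi(x)=\hat\varphi(x/L)$. Let $Z\in C_0^\infty(-1,1)$ equal $1$ near $[-a,a]$. Test (5.1) with $\phi=\varphi Z+\varphi''Z_2$. In $P$ we have $e(\phi)=(2y\varphi''',-\frac12y^2\varphi'''')$, so
\[
2\int M\varphi'''dx+\int\varphi\,\psi_{yy}Z''=O(L^{-3}\log L).
\]
Indeed, the term with $\varphi''''$ in $P$ is $O(L^{-3})$. The other terms containing a derivative of $\varphi$ are covered by (5.8) and by $\|f\|_{L^2}\le CL^{-5/2}$. The rest of $\int\varphi(\la_2-\tau+f_2)Z''$ is estimated as in Step 1 of Case II.

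Multiplying by $L^2$ and passing to the limit gives $2\hat M'''=\int_{-1}^1\hat\psi_{yy}Z''dy$. The left side does not depend on $Z$. Therefore $\hat\psi(x,\cdot)$ is cubic on each component of $Y$. Thus $\hat\psi=\hat qZ_*$, where $Z_*\in H_0^2(-1,1)$ equals $1$ on $P$ and is cubic on each component of $Y$. Since $\int(Z_*'')^2dy=2k_0$, we obtain $\hat M'''=k_0\hat q$.

\medskip
\emph{The sign conditions.} Let $0\le\hat\chi\in C_0^\infty(x_0,\infty)$, and let $s$ be admissible with $N_s=\hat N$. Use (5.11) with $\chi(x)=\hat\chi(x/L)$ and $t=L$, and multiply by $L^5$. The remainder tends to zero. So does the term containing $V$, because $L^5V(Lx)$ converges strongly and $N(Lx)-\hat N\overset{*}{\rightharpoonup}0$.

On the left side, drop $G_s$ and $|\p_xw|^2$. What remains is a nonnegative quadratic form by (5.5), hence weakly lower semicontinuous. Also $L^3w(Lx,y)\rightharpoonup(\hat qZ_*',0)$. Therefore
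\begin{align*}
2k_0\int\hat\chi\hat q^2&\le-2\int(\hat M-M_s)\big((\hat\chi\hat q)'''-\hat\chi\hat q'''\big)\\
&=2k_0\int\hat\chi\hat q^2+2\int\hat\chi\,(\hat M-M_s)\,\hat q''' .
\end{align*}
So $(\hat M-M_s)\hat q'''\ge0$. Taking $M_s=\pm M_*$ completes the proof of (3.3). \hfill$\square$

\subsection{Part 3. Proof of Theorem 7.1}

We first show that there are $\nu,\alpha_1>0$ such that
\[
|N_\infty|\le(1-\nu)N_*\qquad\text{whenever }0<|\alpha|\le\alpha_1 .\tag{7.4}
\]
Otherwise there are solutions with $\alpha_j\to0$ and $|N_\infty|\to N_*$. By (7.2), Lemma 7.1 applies with $L_j=|\alpha_j|^{-1/3}$ and $x_0=c_1/2$. The only admissible $s$ with $|N_s|=N_*$ are $\pm m$, so $M_*=0$. Then $\hat M=0$ and $\hat q=0$, which contradicts (7.3).

Thus Case I of \S6 applies uniformly. Decrease $\alpha_1$ so that $L\ge t_0$. From (6.3) with $t_1=L$, and from (7.2), we get
\[
J_0(t)\le Ct^{-5}\qquad\text{for all }t>0\text{ and }0<|\alpha|\le\alpha_1.\tag{7.5}
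\]
This is the upper bound.

For the lower bound put $R(t)=t^5\int_t^{2t}q^2dx$ and $M_0=\nu\int_P|y|m\,dy$. By (7.3) we can fix $\eta>0$, independent of $\alpha$, with
\[
R(c_1L/2)\ge\eta,\qquad \eta<c_*M_0^2 .
\]
We claim that there is $K$ such that, for all solutions with $0<|\alpha|\le\alpha_1$,
\[
t\ge K\ \text{ and }\ R(t)\ge\eta\quad\Longrightarrow\quad R(t')\ge\eta\ \text{ for some }t'\in[2t,Kt].\tag{7.6}
\]
If not, there are solutions and points $t_j\ge j$ with $R(t_j)\ge\eta$ and $R<\eta$ on $[2t_j,jt_j]$. By (7.5), Lemma 7.1 applies with $L_j=t_j$ and $x_0=1/2$. The limit satisfies $\hat q\not\equiv0$ and $\xi^5\int_\xi^{2\xi}\hat q^2\le\eta$ for all $\xi\ge2$. By (7.4), the function $s=(\hat N/N_*+\nu\operatorname{sgn}y)\,m$ is admissible, so $M_*\ge M_0$. This contradicts Lemma 3.4, and (7.6) is proved.

Choose $\alpha_0\le\alpha_1$ so that $c_1L/2\ge K$. By (7.6) there is a sequence $t_j$, starting at $c_1L/2$, with $2\le t_{j+1}/t_j\le K$ and $R(t_j)\ge\eta$. Given $t\ge L$, pick $t_j\in[t+1,K(t+1)]$. By Poincar\'e's inequality,
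\[
\int_{x>t}|\nabla w|^2\ge c\int_{t_j}^{2t_j}q^2dx\ge c\,\eta\,t_j^{-5}\ge c't^{-5}.
\]

Finally, $\psi_{xxx}=\frac12\p_ye_1(\psi)-\p_xe_2(\psi)$. If $D(u)$ vanished in $(X,\infty)\times(-\frac a2,\frac a2)$, then $q'''=0$ for $x>X+1$. Since $q\in L^2$, it would follow that $q=0$ there, contrary to $R(t_j)\ge\eta$. \hfill$\square$

\head{Remark 7.2.} Theorem 7.1 shows that the exponent in Theorem 6.1 cannot be improved for the class of data in \S2. We do not claim that every solution decays this slowly. Convergence when (2.4) fails, and three-dimensional pipes, are not treated here.

\end{document}
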